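\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{d^{\diamond}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Aa}{$(\mathscr{A})$}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bfseries\sffamily The Itô formula for Sobolev functions of Gaussian processes: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal integrability assumptions in Lebovits' white noise Itô formula for Gaussian processes. Let $N$ be the Banach indicatrix of the variance function, and let $1<r<\infty$ and $1\le p\le r$. The formula holds in $L^r(\Omega)$, for all processes with $N\in L^q$ and all functions with second derivative in a Gaussian-weighted $L^p$ space, if and only if $p>1$, $p\ge r/2$ and $1/p+1/q\le 1+1/r$. The proof rests on a Young-type inequality which is valid whatever the covariance. We also identify the exact class of time-independent functions for which the formula holds for all the processes considered by Lebovits, and the exact rearrangement-invariant condition in the limiting case $p=1$, $r=2$. Continuity of the variance can be dropped, at the cost of jump terms, but bounded variation cannot.
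\end{abstract}

\section{Introduction}

This paper determines how irregular a function may be in the Itô formula for Gaussian processes of the form
\begin{equation}\label{G}
G_t=\int_\R g_t(u)\,dB_u,\qquad t\in[0,T],
\end{equation}
where $B$ is a Brownian motion, $g_t\in L^2(\R)$ and $g_0=0$. Suppose that $t\mapsto g_t$ is absolutely continuous as a tempered distribution (Assumption \Aa\ below), and that the variance $R_t:=\E[G_t^2]$ is continuous and of bounded variation. Lebovits \cite[Theorem 4.4]{Leb} proved that
\begin{equation}\label{ito}
f(T,G_T)=f(0,0)+\int_0^T\partial_tf(t,G_t)\,dt+\int_0^T\partial_xf(t,G_t)\,\di G_t+\frac12\int_0^T\partial_x^2f(t,G_t)\,dR_t
\end{equation}
in $L^2(\Omega)$, provided that $f$ is of class $C^{1,2}$ and that $f$ and the derivatives above are $O(e^{\lambda x^2})$ for some $\lambda<(4\max R)^{-1}$.

Let $N(v):=\#\{t:R_t=v\}$ be the Banach indicatrix of $R$. Bounded variation of $R$ means that $N\in L^1$, and $N\le1$ almost everywhere when $R$ is monotone. Our main result, Theorem \ref{main}, is the following.
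\begin{itemize}
\item Let $1<r<\infty$, $1\le p\le r$ and $1\le q\le\infty$. Formula \eqref{ito} holds in $L^r(\Omega)$, for all $G$ as above with $N\in L^q$ and all $f$ whose weak derivative $\partial_x^2f$ is dominated by a function in a weighted $L^p$ space (Definition \ref{class}), if and only if
\begin{equation}\label{range}
p>1,\qquad p\ge\frac r2,\qquad \frac1p+\frac1q\le1+\frac1r .
\end{equation}
\end{itemize}
The case $p=r=2$, $q=1$ contains the theorem of \cite{Leb}, with the same assumptions on $G$. For time-independent $f$, the class obtained when $p=r$ and $q=1$ is exactly the right one (Theorem \ref{exact}).

If $R$ is piecewise monotone, the formula holds in $L^2(\Omega)$ for \emph{every} $p\in(1,2]$, with no further assumption on the covariance. It fails for $p=1$, even for a convex $C^1$ function. Away from $x=0$ and $x=\infty$, the threshold in the scale $L(\log L)^\beta$ is $\beta=1/2$ (Theorem \ref{endpoint}).

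Itô formulas for general Gaussian processes go back to Alòs, Mazet and Nualart \cite{AMN}. They were extended under assumptions on the kernel \cite{MV,Leb} or on the covariance \cite{LN,HJT,SV}, and Bender \cite{Ben20} unified these results and allowed stochastic discontinuities. In these formulas $f$ is at least of class $C^2$. Square integrability of the last term of \eqref{ito} for rougher $f$ is usually obtained from local times, and so from the nondegeneracy of the increments of $G$. We use instead the motion of the variance: two Gaussian variables with different variances cannot be too close, whatever their correlation. Section \ref{comp} gives a detailed comparison.

\medskip\noindent\textit{\bfseries Outline of the paper.}
Section \ref{back} contains the background and the notation. Section \ref{est} proves the key inequality. The Itô formulas are in Section \ref{secito}, and their optimality is proved in Section \ref{opt}. Section \ref{comp} compares them with earlier work. The Appendix treats the limiting case $p=1$.

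\section{Background on white noise theory and notation}\label{back}

\subsection{The Wick-Itô integral}

We use the framework of \cite{Kuo} and \cite[Sections 2 and 3]{Leb}. Thus $\Omega=\sS'(\R)$ carries the white noise measure, and $G_t=\langle\cdot,g_t\rangle$. We write $(L^r)$ for $L^r(\Omega)$ and $\|\cdot\|_r$ for its norm. The Hermite functions are denoted $e_k$, and $|h|_{-n}^2:=\sum_k(2k+2)^{-2n}\langle h,e_k\rangle^2$. By hypercontractivity, each $(L^r)$ with $r>1$ embeds continuously in one of the Hilbert spaces $(\mathcal S_{-n})$ whose union is the space $(\mathcal S)^*$ of Hida distributions.

The $S$-transform is injective on $(\mathcal S)^*$. For a random variable it is given by
\[
SY(\eta)=\E\big[Ye^{\langle\cdot,\eta\rangle-|\eta|_0^2/2}\big],\qquad\eta\in\sS(\R).
\]
We keep this notation whenever all these expectations converge absolutely. In that case too, $SY$ determines $Y$, by uniqueness of finite-dimensional Laplace transforms.

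Assumption \Aa\ of \cite{Leb} requires that $g:[0,T]\to\sS'(\R)$ be continuous and almost everywhere differentiable, that $\int_0^T|g'_t|_{-n}\,dt<\infty$ for some $n$, and that $g_b-g_a=\int_a^bg'_t\,dt$. It makes $j_\eta(t):=\langle g_t,\eta\rangle$ absolutely continuous. We always take a jointly measurable version of $G$. If a measurable process $X$ is bounded in some $(L^r)$, $r>1$, then by \cite[Section 3.5]{Leb} its Wick-Itô integral exists in $(\mathcal S)^*$, and
\begin{equation}\label{Sint}
S\Big(\int_0^TX_t\,\di G_t\Big)(\eta)=\int_0^TSX_t(\eta)\,dj_\eta(t).
\end{equation}

Let $\gamma(v,\cdot)$ be the centered Gaussian density of variance $v$. Put $P_v\phi:=\gamma(v,\cdot)*\phi$ and $P_0\phi:=\phi$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{CM}
S(\phi(G_t))(\eta)=P_{R_t}\phi(j_\eta(t)),\qquad |j_\eta(t)|\le|\eta|_0\sqrt{R_t}.
\end{equation}
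The letter $Z$ denotes a standard Gaussian variable, and $C,c$ are positive constants which may change from line to line.

\subsection{Admissible processes and classes of functions}

Replacing $G$ by $G/a$ and $f(t,x)$ by $f(t,ax)$, with $a^2=\max R$, we may assume that $R\le1$. We call $G$ \emph{admissible} if \Aa\ holds, $G_0=0$, and $R$ is continuous, of bounded variation and at most $1$. Banach's indicatrix theorem states that, for such an $R$ and Borel $h\ge0$,
\begin{equation}\label{banach}
\int_0^Th(R_t)\,|dR_t|=\int_0^1h(v)N(v)\,dv.
\end{equation}
In particular $|dR|$ does not charge $\{R=0\}$.

For $1<r<\infty$ and $1\le p\le r$, set
\[
[\phi]_{p,r}:=\sup_{0<s\le1}\big\|x\mapsto\phi(sx)\,e^{-x^2/(2r)}\big\|_{L^p(\R)}.
\]
This is finite exactly when $\phi\, e^{-x^2/(2r)}\in L^p(\R)$ and the means $s^{-1}\int_{-s}^s|\phi|^p$ stay bounded as $s\to0$. Note that $[\phi]_{r,r}=(2\pi)^{1/(2r)}\sup_{0<s\le1}\|\phi(sZ)\|_r$.

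\begin{defi}\label{class}
A Borel function $f$ on $[0,T]\times\R$ belongs to $\cW_{p,r}$ if there are Borel functions $\partial_x^2f$ and $\partial_tf$ with the following properties.
\begin{itemize}
\item[(i)] Each $f(t,\cdot)$ is $C^1$, and $\partial_xf(t,\cdot)$ is locally absolutely continuous with derivative $\partial_x^2f(t,\cdot)$. Moreover $|\partial_x^2f(t,x)|\le\phi(x)$, where $[\phi]_{p,r}<\infty$.
\item[(ii)] Each $f(\cdot,x)$ is absolutely continuous with derivative $\partial_tf(\cdot,x)$. Moreover $[\partial_tf(t,\cdot)]_{r,r}\le\ell(t)$, where $\ell\in L^1([0,T])$.
\end{itemize}
\end{defi}

\begin{lem}\label{heat}
Let $\phi\ge0$ and $[\phi]_{p,r}<\infty$.
\begin{itemize}
\item[(a)] If $1<\kappa<r$ and $L>0$, then $P_v\phi(y)\le C[\phi]_{p,r}$ for $0<v\le\kappa$ and $|y|\le L\sqrt v$, where $C$ depends only on $p,r,\kappa,L$.
\item[(b)] The function $\Phi(x):=1+|\int_0^x\phi|$ satisfies $\Phi\le Ce^{x^2/(2r)}$ and $[\Phi]_{r,r}<\infty$.
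\end{itemize}
\end{lem}

\begin{proof}
(a) With $s=\sqrt{v/\kappa}$ we have $P_v\phi(y)=\int\phi(sx)\gamma(\kappa,x-y/s)\,dx$. The functions $x\mapsto e^{x^2/(2r)}\gamma(\kappa,x-z)$, $|z|\le L\sqrt\kappa$, are bounded in $L^1\cap L^\infty$. Apply Hölder's inequality.

(b) If $y$ lies between $0$ and $x$, then $x^2-y^2\ge(x-y)^2$. So $e^{-x^2/(2r)}|\int_0^x\phi|$ is at most the convolution of $\phi\, e^{-x^2/(2r)}$ with $e^{-x^2/(2r)}$, which belongs to $L^p\cap L^\infty\subset L^r$. Hence $\Phi\le Ce^{x^2/(2r)}$ and $\|\Phi(Z)\|_r<\infty$. Finally, $\Phi$ is bounded on $[-1,1]$, and $\gamma(v,x)\le\gamma(1,x)$ for $v\le1\le|x|$.
\end{proof}

\section{Integrals with respect to the variance function}\label{est}

This section does not use Assumption \Aa. Its goal is the following inequality.

\begin{theo}\label{young}
Let $X$ be any jointly measurable centered Gaussian process on $[0,T]$ whose variance $R\le1$ is continuous and of bounded variation, with indicatrix $N$. If $p\le r<\infty$ and \eqref{range} holds, then for every Borel function $\phi$,
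\[
\Big\|\int_0^T|\phi(X_t)|\,|dR_t|\Big\|_r\le C_{p,r}\,[\phi]_{p,r}\,\|N\|_{L^q}.
\]
\end{theo}

We first work at a fixed scale. Let $X$ be a jointly measurable centered Gaussian process, and put $\sigma_t:=\|X_t\|_2$. Let $m$ be a finite positive measure on $[0,T]$ whose image under $\sigma$ has a density $D$ supported in $[1/2,1]$. For $\phi$ vanishing on $(-\infty,0]$, put
\[
\Lambda(\phi,m):=\int\phi(X_t)\,m(dt),\qquad w(dx):=x^{-1/2}e^{-x^2/4}\,\one_{x>0}\,dx.
\]

\subsection{An estimate for atoms}

The \emph{base intervals} are $[2^{-k},2^{1-k})$ and $[\sqrt k,\sqrt{k+1})$, for $k\ge1$. On each of them the density of $w$ varies by a uniformly bounded factor. A \emph{dyadic interval} is a base interval, or is obtained from one by repeated bisection. An \emph{atom} on a dyadic interval $I$ is a function $a$ with $|a|\le\one_I$, which must also satisfy $\int a(x)\,dx=0$ unless $I$ is a base interval.

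\begin{lem}\label{atom}
Every atom $a$ on $I$ satisfies $\|\Lambda(a,m)\|_2\le C\,w(I)\,\|D\|_{L^2}$, with $C$ universal.
\end{lem}

\begin{proof}
Write $I=[x_0,x_0+\delta)$. Let $\frac12\le\sigma_t\le\sigma_s\le1$ and $d:=\sigma_s-\sigma_t$. We claim that
\begin{equation}\label{kernel}
|\E[a(X_s)a(X_t)]|\le C\,\delta\, e^{-x_0^2/2}\,(1+x_0d/\delta)^{-2}.
\end{equation}
Since $\Pb(X_s\in I)\le C\delta e^{-x_0^2/2}$, this is clear if $x_0d\le2\delta$. That covers the base intervals contained in $(0,1)$.

Suppose that $x_0d>2\delta$ and $\int a=0$. Gaussian regression gives $\E[a(X_t)\mid X_s=x]=P_va(\kappa x)$, for some $v\ge0$ and $|\kappa|\le\sigma_t/\sigma_s\le1-d$. For $x\in I$ we have $\kappa x\le x_0+\delta-x_0d\le x_0-x_0d/2$. Now $|\partial_y\gamma(v,y)|\le Cy^{-2}$, uniformly in $v>0$. Since $a$ has integral zero, it follows that $|P_va(\kappa x)|\le C\delta^2/(x_0d)^2$. This also holds for $v=0$, and \eqref{kernel} follows.

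For a base interval contained in $[1,\infty)$, we have $x_0/\delta\le3x_0^2$. Also $\sigma_t^{-2}\ge(1-d)^{-2}\ge1+2d$. Hence $\Pb(X_t\in I)\le C\delta e^{-x_0^2/2}e^{-dx_0^2}$, which gives \eqref{kernel} again.

Integrating \eqref{kernel} and using Young's convolution inequality, we get
\[
\|\Lambda(a,m)\|_2^2\le C\delta e^{-x_0^2/2}\iint\frac{D(\sigma)D(\tau)\,d\sigma\,d\tau}{(1+x_0|\sigma-\tau|/\delta)^2}\le C\frac{\delta^2}{x_0}e^{-x_0^2/2}\|D\|_{L^2}^2\le Cw(I)^2\|D\|_{L^2}^2.\qedhere
\]
\end{proof}

\subsection{The case $r=2p$}

The next proof follows the classical real interpolation between a Hardy space and $L^\infty$ \cite{FRS}, in the bilinear form of \cite{LP}. We give it in full because $w$ is not doubling. A star denotes the decreasing rearrangement.

\begin{prop}\label{corner}
Let $1<p<\infty$, $r=2p$ and $1/q=1-1/r$. Then $\|\Lambda(\phi,m)\|_r\le C_p\|\phi\|_{L^p(w)}\|D\|_{L^q}$.
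\end{prop}

\begin{proof}
By monotone convergence, we may assume that $\phi\ge0$ and that $\phi$ and $D$ are bounded. Lebesgue null sets are irrelevant, since $X_t$ has a density.

\emph{Decomposition of $\phi$.} Let $M\phi(x)$ be the supremum of the Lebesgue means of $\phi$ over the dyadic intervals containing $x$. Doob's inequality on each base interval gives $\|M\phi\|_{L^p(w)}\le C\|\phi\|_{L^p(w)}$. For $k\in\mathbf Z$, let $\alpha_k:=(M\phi)^*(2^k)$, the rearrangement being taken with respect to $w$. The sets $O_k:=\{M\phi>\alpha_k\}$ increase with $k$, and $w(O_k)\le2^k$. Each $O_k$ is the disjoint union of the maximal dyadic intervals on which the mean of $\phi$ exceeds $\alpha_k$.

Define $\phi_k:=\phi$ outside $O_k$. On a maximal interval of $O_k$, let $\phi_k$ be $0$ if it is a base interval, and the mean of $\phi$ otherwise. Then $0\le\phi_k\le2\alpha_k$ almost everywhere. Since $w$ is finite, $\phi_k=0$ for large $k$. Also $\phi_k\to\phi$ boundedly and almost everywhere as $k\to-\infty$. So $\phi=\sum_kb_k$, where $b_k:=\phi_{k-1}-\phi_k$.

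The function $b_k$ vanishes outside $O_k$, and $|b_k|\le2\alpha_{k-1}$. Each maximal interval of $O_{k-1}$ lies in one of $O_k$. So $b_k$ has integral zero on each maximal interval of $O_k$ which is not a base interval. Thus $b_k$ is $2\alpha_{k-1}$ times a sum of atoms on disjoint intervals, of total $w$-measure at most $2^k$.

\emph{Decomposition of $m$.} Put $\beta_l:=D^*(2^l)$ and $E_l:=\{\beta_l<D\le\beta_{l-1}\}$, so that $|E_l|\le2^l$. Then $m=\sum_lm_l$, where $m_l(dt):=\one_{E_l}(\sigma_t)\,m(dt)$. For $F_{k,l}:=\Lambda(b_k,m_l)$, the trivial bound and Lemma \ref{atom} give
\[
\|F_{k,l}\|_\infty\le2\alpha_{k-1}\beta_{l-1}2^l,\qquad\|F_{k,l}\|_2\le C\alpha_{k-1}\beta_{l-1}2^{k+l/2}.
\]

\emph{Summation.} Put $A_k:=2^{k/p}\alpha_{k-1}$ and $B_l:=2^{l/q}\beta_{l-1}$. Then $\|A\|_{\ell^p}\le C\|\phi\|_{L^p(w)}$ and $\|B\|_{\ell^q}\le C\|D\|_{L^q}$. Set
\[
F_j:=\sum_{2k-l=j}|F_{k,l}|,\qquad c_j:=\sum_{2k-l=j}A_kB_l.
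\]
The bounds above become $\|F_j\|_\infty\le C2^{-j/r}c_j$ and $\|F_j\|_2\le C2^{j/2-j/r}c_j$. Since $1/p+1/q=1+1/r$, Young's inequality gives $\|(c_j)\|_{\ell^r}\le\|A\|_{\ell^p}\|B\|_{\ell^q}$.

We have $\Lambda(\phi,m)\le F:=\sum_jF_j$. By Chebyshev's inequality,
\[
F^*(2^n)\le\sum_{j>n}\|F_j\|_\infty+2^{-n/2}\sum_{j\le n}\|F_j\|_2.
\]
Therefore $2^{n/r}F^*(2^n)\le C\sum_j2^{-\varepsilon|j-n|}c_j$, with $\varepsilon:=\min(\frac1r,\frac12-\frac1r)>0$. It follows that $\|F\|_r^r\le\sum_n2^nF^*(2^n)^r\le C\|(c_j)\|_{\ell^r}^r$.
\end{proof}

\subsection{Proof of Theorem \ref{young}}

Since $N$ is supported in $[0,1]$, we may decrease $q$ and assume that $1/p+1/q=1+1/r$. We may also assume that $\phi\ge0$ and, considering $X$ and $-X$ in turn, that $\phi$ vanishes on $(-\infty,0]$. Put $\varpi(x):=xe^{-x^2/2}$ and $\psi:=\varpi^{1/r}\phi$. We first show that, at a fixed scale,
\begin{equation}\label{scale}
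\|\Lambda(\phi,m)\|_r\le C\,\|\psi\|_{L^p(dx/x)}\,\|D\|_{L^q}.
\end{equation}
For $p=r$ and $q=1$ this is Minkowski's inequality, and it holds for $r=1$ too.

If $p<r$, put $\theta:=2/r-1/p\in[0,1)$, and define $p_0$ by $(1-\theta)/p_0=2/p-2/r$. Then $1<p_0<\infty$, because $p>1$. With $1/q_0:=1-1/(2p_0)$ we have
\[
\frac1p=\theta+\frac{1-\theta}{p_0},\qquad\frac1q=\theta+\frac{1-\theta}{q_0},\qquad\frac1r=\theta+\frac{1-\theta}{2p_0}.
\]
Set $\phi_1:=\psi^p/\varpi$, $\phi_0:=\psi^{p/p_0}\varpi^{-1/(2p_0)}$, $m_1:=D(\sigma_t)^{q-1}m$ and $m_0:=D(\sigma_t)^{q/q_0-1}m$. Hölder's inequality, first in $t$ and then in $\omega$, gives
\[
\|\Lambda(\phi,m)\|_r\le\|\Lambda(\phi_1,m_1)\|_1^{\theta}\ \|\Lambda(\phi_0,m_0)\|_{2p_0}^{1-\theta}.
\]
The first norm is at most $C\|\psi\|_{L^p(dx/x)}^p\|D\|_{L^q}^q$. By Proposition \ref{corner}, the second is at most $C\|\psi\|_{L^p(dx/x)}^{p/p_0}\|D\|_{L^q}^{q/q_0}$. This proves \eqref{scale}.

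Now fix $k\ge0$. We apply \eqref{scale} to the process $2^kX$, the function $\phi(2^{-k}\cdot)$, and the restriction $m$ of $|dR|$ to $\{4^{-k-1}<R\le4^{-k}\}$. By \eqref{banach}, $D(s)=2\cdot4^{-k}sN(4^{-k}s^2)$ on $[1/2,1]$. Hence
\[
\|D\|_{L^q}\le2\cdot4^{-k(1-1/q)}\|N\|_{L^q(4^{-k-1},4^{-k})}.
\]
The sum of these quantities over $k$ is at most $C\|N\|_{L^q}$, both for $q=1$ and for $q>1$. It remains to check that
\[
\int_0^\infty x^{p/r-1}e^{-px^2/(2r)}\phi(2^{-k}x)^p\,dx\le C[\phi]_{p,r}^p.
\]
On $[1,\infty)$ this holds because $p\le r$. For $i\ge0$, the interval $[2^{-i-1},2^{-i}]$ contributes at most $C2^{-ip/r}\int_0^1\phi(2^{-k-i}y)^p\,dy\le C2^{-ip/r}[\phi]_{p,r}^p$, which is summable. \qed

\section{Itô formula}\label{secito}

We say that \eqref{ito} \emph{holds in $(L^r)$} if its integrals in $dt$ and $dR_t$ converge absolutely almost surely, each of its terms belongs to $(L^r)$, and the equality holds almost surely. We write
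\[
\sJ:=\int_0^T\partial_xf(t,G_t)\,\di G_t.
\]

\subsection{Itô formula in $(L^r)$ for Sobolev functions}

\begin{theo}\label{main}
Let $1<r<\infty$, $1\le p\le r$ and $1\le q\le\infty$.
\begin{itemize}
\item[1.] If \eqref{range} holds, then \eqref{ito} holds in $(L^r)$ for every $f\in\cW_{p,r}$ and every admissible $G$ with $N\in L^q$.
\item[2.] If \eqref{range} fails, there are an admissible $G$ with $N\in L^q$ and a convex time-independent $f\in\cW_{p,r}$, with $f''$ supported in $[1,2]$, such that $\sJ\notin(L^r)$.
\end{itemize}
\end{theo}

Point 2 is proved in Section \ref{opt}. Point 1 follows at once from Theorem \ref{young} and the next proposition. The proposition is proved by the $S$-transform method of \cite{Kubo,Ben03,Leb}.

\begin{prop}\label{weak}
Let $1<r<\infty$ and $1\le p\le r$. Let $G$ be admissible and $f\in\cW_{p,r}$. Then $\sJ$ exists in $(\mathcal S)^*$, the other two integrals in \eqref{ito} converge absolutely almost surely, and the two sides of \eqref{ito} have the same $S$-transform. Moreover the following are equivalent:
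\[
\sJ\in(L^r);\qquad\int_0^T\partial_x^2f(t,G_t)\,dR_t\in(L^r);\qquad\text{\eqref{ito} holds in }(L^r).
\]
\end{prop}

\begin{proof}
The functions $f(\cdot,0)$ and $f(\cdot,1)$ are bounded. By Taylor's formula, so is $\partial_xf(\cdot,0)$. Applying Lemma \ref{heat}(b) twice, we find $\Phi\le Ce^{x^2/(2r)}$, with $[\Phi]_{r,r}<\infty$, which dominates $|f|$ and $|\partial_xf|$. So $f(T,G_T)\in(L^r)$, and $\partial_xf(t,G_t)$ is bounded in $(L^r)$. In particular $\sJ$ exists. Since $\|\partial_tf(t,G_t)\|_r\le\ell(t)+|\partial_tf(t,0)|$, the integral in $dt$ belongs to $(L^r)$.

By \eqref{CM} and Lemma \ref{heat}(a), $S(\phi(G_t))(\eta)$ is bounded on $\{R>0\}$ for each $\eta$. So the integral in $dR_t$ converges absolutely, and its $S$-transform can be computed by Fubini's theorem.

Fix $\eta$ and $\kappa\in(1,r)$, and let $0<\varepsilon\le\kappa-1$. Write $j=j_\eta$ and $z_t:=(R_t+\varepsilon,j(t))$. For $z=(v,y)$ and a function $h(t,x)$, put $\widetilde h(t,z):=P_vh(t,\cdot)(y)$.

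On $[0,T]\times(0,r)\times\R$, the derivatives $\partial_y\widetilde f=\widetilde{\partial_xf}$ and $\partial_v\widetilde f=\frac12\widetilde{\partial_x^2f}$ are jointly continuous, as one sees by differentiating the kernel. Also $\widetilde f(\cdot,z)$ is a primitive of $\widetilde{\partial_tf}(\cdot,z)$. The latter is continuous in $z$, and is bounded by $C\ell(t)$ when $z$ stays in a compact set.

The path $z$ is continuous and of bounded variation. Along a partition, we split each increment of $\widetilde f(t,z_t)$ into an increment in $t$ and an increment in $z$. Letting the mesh tend to zero, we obtain
\begin{equation}\label{chain}
\widetilde f(T,z_T)-\widetilde f(0,z_0)=\int_0^T\widetilde{\partial_tf}(t,z_t)\,dt+\int_0^T\widetilde{\partial_xf}(t,z_t)\,dj(t)+\frac12\int_0^T\widetilde{\partial_x^2f}(t,z_t)\,dR_t.
\end{equation}

Let $\varepsilon\to0$. By \eqref{CM} and Lemma \ref{heat}(a), the three integrands are bounded by $C\ell(t)$, $C$ and $C$. They converge where $R_t>0$, and $|dR|$ does not charge $\{R=0\}$. On $\{R=0\}$ we have $j=0$. There the second integrand converges because $\partial_xf(t,\cdot)$ is continuous. The left side converges for the same reason.

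It remains to treat the first integral over $\{R=0\}$. For all $a<b$,
\[
\int_a^b\widetilde{\partial_tf}(t,\varepsilon,0)\,dt=\widetilde f(b,\varepsilon,0)-\widetilde f(a,\varepsilon,0)\longrightarrow\int_a^b\partial_tf(t,0)\,dt.
\]
By domination, the convergence extends from intervals to Borel sets, and so to $\{R=0\}$.

In view of \eqref{Sint} and \eqref{CM}, the limit of \eqref{chain} is the equality of the $S$-transforms. The equivalences follow from the injectivity properties recalled in Section \ref{back}.
\end{proof}

\subsection{Discontinuous variance}

Suppose that $G$ satisfies all the conditions of admissibility except the continuity of $R$. By \Aa, $R=\sum_k\langle g,e_k\rangle^2$ is lower semicontinuous, so $R_{t\pm}\ge R_t$. We set $R_{0-}:=R_0$ and $R_{T+}:=R_T$.

Insert a time interval at each discontinuity $t$, on which the variance moves affinely from $R_{t-}$ to $R_{t+}$. This gives a continuous path $(\tau(u),\varrho(u))_{u\in[0,1]}$ of bounded variation, where $\tau$ is the original time and $\varrho$ the variance. Let $N$ be the indicatrix of $\varrho$, and $R^c$ the continuous part of $R$.

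\begin{coro}\label{jumps}
Point 1 of Theorem \ref{main} remains true for such $G$, if the last term of \eqref{ito} is replaced by
\begin{equation}\label{jumpterm}
\frac12\int_0^T\partial_x^2f(t,G_t)\,dR^c_t+\sum_{t\in[0,T]}\big(P_{R_{t+}-R_t}-P_{R_{t-}-R_t}\big)f(t,\cdot)(G_t).
\end{equation}
\end{coro}

\begin{proof}
On an extension of $\Omega$, take $Z$ independent of the white noise. The process $X_u:=G_{\tau(u)}+\sqrt{\varrho(u)-R_{\tau(u)}}\,Z$ has variance $\varrho$. By Theorem \ref{young}, $\frac12\int_0^1\partial_x^2f(\tau(u),X_u)\,d\varrho(u)$ converges absolutely and has a finite $r$-th moment. By the heat equation, its expectation with respect to $Z$ is \eqref{jumpterm}. So \eqref{jumpterm} belongs to $(L^r)$, and its $S$-transform is
\[
\frac12\int_0^1\widetilde{\partial_x^2f}\big(\tau(u),\varrho(u),j_\eta(\tau(u))\big)\,d\varrho(u).
\]
Now repeat the proof of Proposition \ref{weak} along the continuous path $(\tau,\varrho+\varepsilon,j_\eta\circ\tau)$. The integrals in $dt$ and $dj_\eta$ are unchanged, because $R$ has only countably many discontinuities.
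\end{proof}

\subsection{The exact class, and the limiting case $p=1$}

The next result shows that $\cW_{r,r}$ is optimal for the whole family of admissible processes, as regards both regularity and growth. Its standing assumption ensures that $\sJ$ is defined.

\begin{theo}\label{exact}
Let $1<r<\infty$. Let $f:\R\to\R$ be locally absolutely continuous, with $[f']_{\nu,\nu}<\infty$ for some $\nu>1$. The following are equivalent.
\begin{itemize}
\item[(a)] For every admissible $G$, $\sJ\in(L^r)$ and $t\mapsto\E[f(G_t)]$ has bounded variation.
\item[(b)] The distribution $f''$ is a locally integrable function, and $\sup_{0<s\le1}\|f''(sZ)\|_r<\infty$.
\end{itemize}
In that case \eqref{ito} holds in $(L^r)$ for every admissible $G$.
\end{theo}

The last result of this section concerns the point $p=1$, $q=r=2$, which \eqref{range} just excludes.

\begin{theo}\label{endpoint}
Consider the condition
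\begin{equation}\label{L12}
\int_0^1\Big(\int_0^s\phi^*(u)\,du\Big)^2\frac{ds}s<\infty.
\end{equation}
\begin{itemize}
\item[1.] Let $f\in\cW_{1,2}$ have a majorant $\phi$ which has compact support in $\R\setminus\{0\}$ and satisfies \eqref{L12}. Then \eqref{ito} holds in $(L^2)$ for every admissible $G$ with $N\in L^2$.
\item[2.] There is an admissible $G$ with increasing variance which has the following property. If $\phi$ is any integrable function which violates \eqref{L12}, and $f''(x)=\phi^*(x-1)\one_{(1,2)}(x)$, then $\sJ\notin(L^2)$.
\end{itemize}
\end{theo}

By Minkowski's inequality, the square root of the integral in \eqref{L12} is at most $\int_0^1\phi^*(u)\sqrt{\log(1/u)}\,du$. So \eqref{L12} holds on $L(\log L)^{1/2}$. It fails for $\phi^*(u)=u^{-1}\log^{-3/2}(e^2/u)$, which belongs to $L(\log L)^\beta$ for every $\beta<1/2$. Point 1 is proved in the Appendix, and Point 2 in Section \ref{line}.

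\section{Optimality of the assumptions}\label{opt}

We describe our examples as curves in the space spanned by independent standard Gaussian variables. The following lemma justifies this.

\begin{lem}\label{real}
Let $c_1,c_2,\dots$ be absolutely continuous on $[0,T]$, with $c_i(0)=0$ and $\sum_ic_i(t)^2<\infty$ for all $t$. There are $n_1<n_2<\cdots$ such that $G_t=\sum_ic_i(t)\langle\cdot,e_{n_i}\rangle$ satisfies \Aa.
\end{lem}

\begin{proof}
Choose the $n_i$ so that $\sum_i(2n_i+2)^{-1}\|c_i'\|_{L^1}<\infty$. Then $\sum_ic_i'e_{n_i}$ is Bochner integrable for the norm $|\cdot|_{-1}$, and $g$ is its primitive. Lebesgue's differentiation theorem for Bochner integrals concludes the proof.
\end{proof}

\subsection{Necessity of $p\ge r/2$, and Point 2 of Theorem \ref{endpoint}}\label{line}

After a linear change of time we may take $T=2$. Let $G_t:=\frac12\big((t\wedge1)Z_1+(t-1)_+Z_2\big)$. Its variance is increasing, and $dR_t\ge dt/4$ on $[3/2,2]$. Let $f''(x)=\psi(x-1)\one_{(1,2)}(x)$, where $\psi\ge0$ is integrable on $(0,1)$.

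Write $(x,z)=(Z_1/2,Z_2/2)$. Suppose that $0<z<1$ and $1-3z/4<x<1-z/2$. Then $G$ crosses $[1,1+z/4]$ at speed $z$ during $[3/2,2]$. Hence
\begin{equation}\label{lower}
\E\Big[\Big(\int_0^2f''(G_t)\,dR_t\Big)^r\Big]\ge c\int_0^1z^{1-r}\Big(\int_0^{z/4}\psi\Big)^rdz.
\end{equation}
If $p<r/2$, then $\psi(u)=u^{-2/r}$ belongs to $L^p(0,1)$ and makes the right side infinite. So $\sJ\notin(L^r)$, by Proposition \ref{weak}. With $r=2$ and $\psi=\phi^*$, \eqref{lower} proves Point 2 of Theorem \ref{endpoint}.

\subsection{Necessity of $p>1$}

We use Besicovitch's projection theorem: a purely unrectifiable planar Borel set of finite length has a Lebesgue null projection in almost every direction \cite[Theorem 18.1]{Mat}.

Let $\mathcal C:=\{\sum_{n\ge1}d_n4^{-n}:d_n\in\{0,1\}\}$. The four-corner Cantor set $\mathcal C\times\mathcal C$ is purely unrectifiable and has finite length \cite[Chapters 15 and 18]{Mat}. The same is then true of its image $\Gamma$ under the bi-Lipschitz map $(x,y)\mapsto(1+x+2y)(\cos y,\sin y)$. Expansion in base $4$ writes each $s\in[1,2]$ as $1+x+2\vartheta(s)$, with $x,\vartheta(s)\in\mathcal C$ and $\vartheta$ Borel. So $s(\cos\vartheta(s),\sin\vartheta(s))\in\Gamma$.

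Let $(Z_k,Z_k')_{k\ge1}$ be independent standard Gaussian variables. For a Borel function $\theta$, define a random measure $\mu_{k,\theta}$ by
\[
\mu_{k,\theta}(\phi):=\int_1^2\phi\big(2^{-k}s\,(Z_k\cos\theta(s)+Z_k'\sin\theta(s))\big)\,d(4^{-k}s^2).
\]
By Besicovitch's theorem, $\mu_{k,\vartheta}$ is almost surely singular.

Fix $k$ and $\nu>1$. We claim that $\|\mu_{k,\vartheta}(\phi)\|_\nu/\|\phi\|_{L^1}$ is unbounded over the continuous $\phi\ge0$ supported in $[1,2]$. Otherwise, for a compactly supported approximate identity $(\chi_n)$, the quantities $\E\int_{5/4}^{7/4}(\mu_{k,\vartheta}*\chi_n)^\nu\,dx$ would be bounded. By Fatou's lemma and weak compactness, $\mu_{k,\vartheta}$ would almost surely be absolutely continuous on $(5/4,7/4)$, and therefore zero there. This is impossible, because its expected mass there is positive.

So we can choose a continuous $\phi_k\ge0$, supported in $[1,2]$, with $\|\phi_k\|_{L^1}\le2^{-k}$ and $\|\mu_{k,\vartheta}(\phi_k)\|_{1+1/k}>k$. The function $\vartheta$ is an almost everywhere limit of smooth functions. By dominated convergence, the inequality persists for some smooth $\theta_k$ in place of $\vartheta$.

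Let $G$ run through the arcs
\[
s\mapsto2^{-k}s\,(Z_k\cos\theta_k(s)+Z_k'\sin\theta_k(s)),\qquad s\in[1,2],
\]
in order of increasing variance, so that they accumulate at time $0$. Join consecutive arcs by rotations at constant variance. By Lemma \ref{real}, $G$ is admissible, and $R$ is nondecreasing.

Take $f'':=\sum_k\phi_k\in L^1$. Then $\int_0^Tf''(G_t)\,dR_t\ge\mu_{k,\theta_k}(\phi_k)$ for all $k$, so this integral belongs to no $(L^r)$ with $r>1$. By Proposition \ref{weak}, neither does $\sJ$.

\subsection{Oscillating variances}

Fix $r\in(1,\infty)$. For $H:\R\to\R$, put $\tn H:=\|h(Z)\|_r$ if $H=P_1h$ for some $h$ with $\|h(Z)\|_r<\infty$, and $\tn H:=\infty$ otherwise. Such an $h$ is unique almost everywhere. By weak compactness in $L^r$, $\tn\cdot$ is lower semicontinuous under pointwise convergence.

Let $f$ satisfy the standing assumption of Theorem \ref{exact}. For $0<s\le1$ and $0<a<b\le1$, put
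\[
\Theta_s(y):=(P_{s^2}f)''(sy),\qquad H_{a,b}(y):=\int_a^bs\,\Theta_s(y)\,ds.
\]
Then $\tn{\Theta_s}$ is finite exactly when $f''$ is a function with $\|f''(sZ)\|_r<\infty$, and in that case the two quantities are equal. Indeed, suppose that $\Theta_s=P_1h$, and let $F$ be a second primitive of $h(\cdot/s)$. Then $P_{s^2}(f-F)$ is affine, and so is $f-F$, by injectivity of $P_{s^2}$. The converse follows by integration by parts.

\begin{lem}\label{loops}
There are constants $K_k\ge1$, depending only on $k\ge1$ and $r$, with the following property. Let $0<a_k<b_k$, and let $M_k\ge1$ be integers with $\sum_kM_k(b_k^2-a_k^2)<\infty$. Assume that
\[
\text{\rm(I)}\ \ b_k\le2^{-k}\text{ for all }k,\qquad\text{or}\qquad\text{\rm(II)}\ \ b_k=1\text{ for all }k.
\]
Then there is an admissible $G$ such that, if $\sJ\in(L^r)$ and $t\mapsto\E[f(G_t)]$ has bounded variation, then
\begin{equation}\label{loopbound}
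\sup_k\ K_k^{-1}M_k\,\tn{H_{a_k,b_k}}<\infty.
\end{equation}
In case {\rm(I)}, $N\le2\sum_k\big(\one_{[0,b_k^2]}+M_k\one_{[a_k^2,b_k^2]}\big)$ almost everywhere.
\end{lem}

\begin{proof}
Take independent standard Gaussian variables $Z_0,Z_k,Z_k'$. In case (I), put $O:=0$ and $\rho_k:=0$. In case (II), put $O:=Z_0$ and $\rho_k:=\cos2^{-k}$. Let
\[
U_k:=\rho_kZ_0+\sqrt{1-\rho_k^2}\,Z_k,\qquad U_k':=\rho_kZ_0+\sqrt{1-\rho_k^2}\,Z_k'.
\]
The $k$-th \emph{loop} is the closed path
\[
b_kU_k\to b_kU_k'\to a_kU_k'\to a_kU_k\to b_kU_k.
\]
Its first and third steps are rotations in the plane of $Z_k$ and $Z_k'$, at constant variance. The other two steps are segments.

The process $G$ first goes from $0$ to $O$ along a segment. Then, for $k=1,2,\dots$, it goes from $O$ to $b_kU_k$ along a segment, runs $M_k$ times through the $k$-th loop, and returns to $O$ along the same segment. These excursions accumulate at a time smaller than $T$. Finally $G$ returns from $O$ to $0$ along the first segment.

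We have $\|b_kU_k-O\|_2\le2^{-k}$, and the excursions shrink to $O$. So $R$ is continuous and of bounded variation. The coordinate on $Z_0$ is absolutely continuous, since $\sum_kM_k(1-a_k)<\infty$ in case (II). Every other coordinate moves during one excursion only. By Lemma \ref{real}, $G$ is admissible. The bound on $N$ is clear.

By \eqref{Sint}, $S\sJ(\eta)=\int_0^TP_{R_t}f'(j_\eta(t))\,dj_\eta(t)$. The segments which are run in both directions cancel. On a loop $R$ is positive, so the chain rule and the heat equation give
\[
\oint P_Rf'(j_\eta)\,dj_\eta=-\frac12\oint(P_Rf)''(j_\eta)\,dR=H_k(SU_k'(\eta))-H_k(SU_k(\eta)),
\]
where $H_k:=H_{a_k,b_k}$. Choose $\eta$ such that $\langle\cdot,\eta\rangle=yU_k$. For $l\ne k$ we have $\E[U_lU_k]=\E[U_l'U_k]$, so only the $k$-th loop contributes. If $\sJ\in(L^r)$, we obtain
\[
M_k\big(H_k(y)-H_k(\rho_k^2y)\big)=P_1h(y),\qquad\text{where }h(U_k):=-\E[\sJ\mid U_k].
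\]
Taking $y=0$ shows that $h(Z)$ is centered. Also $\|h(Z)\|_r\le\|\sJ\|_r$.

For $0\le\lambda\le1$ we have $P_1h(\lambda y)=P_1(T_\lambda h)(y)$, where $T_\lambda h(x):=\E[h(\lambda x+\sqrt{1-\lambda^2}Z)]$. For the Gaussian measure, the operator $T_\lambda-\E$ has norm $\lambda$ on $L^2$, and norm at most $2$ on $L^1$ and $L^\infty$. By the Riesz--Thorin theorem, its norm on $L^r$ is at most $2\lambda^{c}$, with $c=c(r)>0$. Since $M_k(H_k(y)-H_k(0))=\sum_{n\ge0}P_1h(\rho_k^{2n}y)$, we get
\[
M_k\tn{H_k}\le M_k|H_k(0)|+K_k\|\sJ\|_r,\qquad K_k:=\frac2{1-(\cos2^{-k})^{2c}}.
\]
Finally, $H_k(0)=P_{b_k^2}f(0)-P_{a_k^2}f(0)$. So $M_k|H_k(0)|$ is at most the total variation of $t\mapsto\E[f(G_t)]$.
\end{proof}

\begin{proof}[End of the proof of Point 2 of Theorem \ref{main}]
The remaining case is $1/p+1/q>1+1/r$, in which $q<\infty$. Choose $\alpha$ with $1+1/r-1/q<\alpha<1/p$, and let $f''(x):=(x-1)^{-\alpha}\one_{(1,2)}(x)$.

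We use case (I) of Lemma \ref{loops}, with $b_k:=2^{-k}$ and $b_k^2-a_k^2=\varepsilon_k:=(2^{-k}/M_k)^q$, where $M_k$ is large. Then $\|N\|_{L^q}\le2\sum_k(4^{-k/q}+2^{-k})<\infty$.

Here $H_{a_k,b_k}=P_1h_k$, with $h_k(z)=\int_{a_k}^{b_k}sf''(sz)\,ds$. Suppose that $1/a_k<z<1/a_k+\varepsilon_k$ and $a_k<s<b_k$. Then $0<sz-1\le C_k\varepsilon_k$, and so $h_k(z)\ge c_k\varepsilon_k^{1-\alpha}$. The constants do not depend on $M_k$, once it is large. Hence
\[
M_k\tn{H_{a_k,b_k}}\ge c_k\,\varepsilon_k^{1+1/r-1/q-\alpha}.
\]
The exponent is negative, so we can choose $M_k$ to make this exceed $kK_k$. Then \eqref{loopbound} fails. On the other hand, Proposition \ref{weak} with $\eta=0$ gives
\begin{equation}\label{mean}
\E[f(G_t)]=f(0)+\frac12\int_0^t\E[f''(G_s)]\,dR_s,
\end{equation}
which has bounded variation. Therefore $\sJ\notin(L^r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
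Assume (b). Changing $f'$ on a null set does not change $\sJ$, because $j_\eta'=0$ almost everywhere on $\{R=0\}$. So we may assume that $f\in\cW_{r,r}$. Then \eqref{ito} and (a) follow from Theorem \ref{main}, with $p=r$ and $q=1$, and from \eqref{mean}.

Assume (a). In Lemma \ref{loops}, take $b_k^2-a_k^2=2^{-k}/M_k$. As $a\uparrow b$, the function $2H_{a,b}/(b^2-a^2)$ tends pointwise to $\Theta_b$. By lower semicontinuity, for fixed $k$ and $b_k$,
\[
\liminf_{M_k\to\infty}M_k\tn{H_{a_k,b_k}}\ge2^{-k-1}\tn{\Theta_{b_k}}.
\]
If $\tn{\Theta_1}=\infty$, a suitable choice of the $M_k$ in case (II) contradicts \eqref{loopbound}. So $f''$ is a function, and $\|f''(sZ)\|_r\le s^{-1/r}\|f''(Z)\|_r<\infty$ for $0<s\le1$.

If these norms are unbounded, we can choose $b_k\le2^{-k}$ with $\tn{\Theta_{b_k}}>4^kK_k$. Case (I) then contradicts \eqref{loopbound}. This proves (b).
\end{proof}

\subsection{Two derivatives and bounded variation are needed}

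Theorem \ref{main} lowers the integrability of $f''$. The order of differentiability cannot be lowered, even for a monotone variance.

\begin{prop}\label{order}
Let $1<\alpha<2$ and $1<r<\infty$. There are an admissible $G$ with nondecreasing variance and a function $f\in C^\alpha$, supported in $[1,2]$, such that $\sJ\notin(L^r)$.
\end{prop}

\begin{proof}
Given $\xi_k\ge1$, let $A_k:=\{s\in[2^{-k},2^{1-k}]:\cos(\xi_k\log s)\ge0\}$. Let the standard deviation $s$ of $G$ increase from $0$ to $1$. Take $G=sZ_k$ on $A_k$, and $G=sZ_k'$ on the rest of $[2^{-k},2^{1-k}]$. Each change of direction is a rotation at constant variance. By Lemma \ref{real}, $G$ is admissible.

Suppose that $\sJ\in(L^r)$ for all $f\in C^\alpha$ supported in $[1,2]$. By \eqref{Sint} and the closed graph theorem, $\|\sJ\|_r\le C\|f\|_{C^\alpha}$. For smooth $f$, possibly complex-valued, \eqref{ito} then gives $\|\int f''(G_t)\,dR_t\|_r\le C\|f\|_{C^\alpha}$.

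The conditional expectation of this integral given $Z_k$ is $h(Z_k)$ plus a constant, where $h(z):=2\int_{A_k}f''(sz)s\,ds$. Since $h$ vanishes on $(-\infty,0]$, we get $\|h(Z)\|_r\le3C\|f\|_{C^\alpha}$.

Take $f(x)=\chi(x)x^{i\xi_k}$, where $\chi\ge0$ is a fixed nonzero smooth function supported in $[1,2]$. Then $\|f\|_{C^\alpha}\le C\xi_k^\alpha$. For fixed $k$, as $\xi_k\to\infty$, the function $\one_{A_k}(s)s^{i\xi_k}$ tends weakly to $1/\pi$ on $[2^{-k},2^{1-k}]$. So, for $z>0$,
\[
\xi_k^{-2}|h(z)|\longrightarrow\frac2\pi\int_{2^{-k}}^{2^{1-k}}\chi(sz)(sz)^{-2}s\,ds.
\]
By Fatou's lemma, $\|h(Z)\|_r\ge c_k\xi_k^2$ for large $\xi_k$. If the $\xi_k$ are chosen this large and with $c_k\xi_k^{2-\alpha}\ge k$, we reach a contradiction.
\end{proof}

The function $f(x)=x|x|/2$ belongs to every $\cW_{p,r}$. It shows that bounded variation is necessary for each individual continuous variance function.

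\begin{prop}\label{BV}
Let $R:[0,T]\to[0,1]$ be continuous and of unbounded variation, with $R_0=0$. There is a process $G$ with variance $R$, satisfying \Aa, such that $\sJ=\int_0^T|G_t|\,\di G_t$ belongs to no $(L^r)$ with $r>1$.
\end{prop}

\begin{proof}
Let $\sigma:=\sqrt R$ and $O:=\{t\in(0,T):\sigma_t>0\}$. Suppose that $\int\sigma c'\,dt\le K$ for all $c\in C_c^1(O)$ with $|c|\le\sigma$. Then $\sigma$ has locally bounded variation on $O$, with $\int_O\sigma\,|d\sigma|\le K$. So the total variation of $R$ is at most $2K$, which is false. Hence there are $c_i\in C_c^1(O)$, $i\ge1$, with $|c_i|\le2^{-i}\sigma$ and $\int\sigma c_i'\,dt\ge i$.

The function $\varrho_1:=R-\sum_ic_i^2$ is continuous and nonnegative. Choose inductively a Lipschitz function $d_i$ with $(\sqrt{\varrho_i}-2^{-i})_+\le d_i\le\sqrt{\varrho_i}$, and put $\varrho_{i+1}:=\varrho_i-d_i^2$. Then $\varrho_{i+1}\le2^{1-i}$. So $G:=\sum_i(c_iZ_i+d_iZ_i')$ has variance $R$, and Lemma \ref{real} applies to it.

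For $\langle\cdot,\eta\rangle=yZ_i$, \eqref{Sint} reads $S\sJ(\eta)=y\int\E|\sigma_tZ+yc_i(t)|\,c_i'(t)\,dt$. If $\sJ\in(L^r)$, we divide by $y$ and let $y\to0$. This gives $\E[\sJ Z_i]=\sqrt{2/\pi}\int\sigma c_i'\,dt$, which tends to infinity. That contradicts Hölder's inequality.
\end{proof}

\section{Comparison with other Itô formulas for Gaussian processes}\label{comp}

\noindent\textit{\bfseries Smooth functions.}
The Itô formulas of \cite{AMN,MV,LN,HJT,SV,Leb,Ben20} take $f$ at least of class $C^2$. The growth condition in \cite{Leb,Ben20} is $e^{\lambda x^2}$, with $\lambda<1/4$ when $\max R=1$. The class $\cW_{2,2}$ contains the functions of \cite{Leb}. It also allows a discontinuous and locally unbounded second derivative, and the critical growth, as in $f''(x)=e^{x^2/4}/(1+|x|)$. When $N\in L^q$ for some $q>1$, Theorem \ref{main} goes further: the terms of \eqref{ito} are square integrable although $f''(G_t)$ may fail to be so at every time $t$ with $R_t>0$.

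\medskip\noindent\textit{\bfseries Non-smooth functions.}
For Brownian motion, a locally square integrable $f'$ is enough \cite{FPS}. Tanaka formulas are known for fractional and multifractional Brownian motions \cite{CNT,BDM}, and under further conditions on the kernel or the covariance \cite{MV,LN}. The results of Section \ref{opt} show that these statements have no analogue in $(L^r)$ for general admissible processes.

In \cite{Leb17}, formula \eqref{ito} is extended to generalized functionals by means of Hida distributions, and a Tanaka formula is derived. Point 2 of Theorem \ref{main} shows that, under admissibility alone, the two integrals of an Itô formula for a convex function need not be square integrable separately.

\medskip\noindent\textit{\bfseries Assumptions on $G$.}
For $C^2$ functions, Bender \cite{Ben20} treats more processes than we do, since he replaces \Aa\ by a condition on the quadratic variation of Cameron--Martin functions. Jump terms such as those in \eqref{jumpterm} are due to him. We have kept \Aa\ in the Itô formula, but Theorem \ref{young} applies without it.

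Our converse statements concern whole families of processes. For a given process, or a given variance function, the class of $f$ for which \eqref{ito} holds may be larger than ours, and we do not determine it.

\appendix
\section{Proof of Point 1 of Theorem \ref{endpoint}}

By Proposition \ref{weak}, it suffices to show that $\int_0^T\phi(G_t)\,|dR_t|\in(L^2)$. By symmetry, we may assume that $\phi$ is supported in $[a,b]\subset(0,\infty)$. Constants may depend on $a$ and $b$.

Let $E,F\subset[a,b]$ be Borel sets of positive measure. Let $Q$ be the density of the image of Lebesgue measure on $E\times F$ under $(x,y)\mapsto\log(x/y)$. It is supported in a fixed compact interval, and
\[
\|Q\|_{L^1}=|E||F|,\qquad\|Q\|_{L^\infty}\le C\min(|E|,|F|).
\]
Put $Q^\sharp:=\sup_{0<v\le a^{-2}}P_vQ$. Outside a fixed compact interval, $Q^\sharp(z)\le C\|Q\|_{L^1}z^{-2}$. Inside it, we use $Q^\sharp\le\|Q\|_{L^\infty}$ and the Hardy--Littlewood inequality $|\{Q^\sharp>\lambda\}|\le C\|Q\|_{L^1}/\lambda$. Integrating in $\lambda$ gives
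\begin{equation}\label{Qsharp}
\|Q^\sharp\|_{L^1}\le C|E||F|\Big(1+\log_+\frac1{\max(|E|,|F|)}\Big).
\end{equation}

Suppose that $G_s$ and $G_t$ have standard deviations $\sigma,\tau\in(0,1]$ and correlation $\rho\in(-1,1)$. For $x,y\in[a,b]$, put $u=x/\sigma$ and $u'=y/\tau$. Then
\[
u^2-2\rho uu'+u'^2\ge(u-u')^2\ge uu'\log^2(u/u')\ge\frac{a^2}{\sigma\tau}\log^2(u/u').
\]
So the density of $(G_s,G_t)$ at $(x,y)$ is at most $C(\sigma\tau)^{-1/2}\gamma\big(v,\log\frac xy-\log\frac\sigma\tau\big)$, with $v=(1-\rho^2)\sigma\tau/a^2\le a^{-2}$. Hence
\[
\Pb(G_s\in E,\ G_t\in F)\le C(\sigma\tau)^{-1/2}\,Q^\sharp(\log(\sigma/\tau)).
\]
This persists for $\rho=\pm1$, because the left side is an absolutely convergent power series in $\rho\in[-1,1]$, by Hermite expansion.

The image of $|dR|$ under $\sqrt R$ has density $D(s)=2sN(s^2)$, and $\|D\|_{L^2}^2\le2\|N\|_{L^2}^2$. Young's inequality on the multiplicative group $(0,\infty)$ therefore gives
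\begin{equation}\label{bil}
\iint\Pb(G_s\in E,\ G_t\in F)\,|dR_s|\,|dR_t|\le C\|N\|_{L^2}^2\|Q^\sharp\|_{L^1}.
\end{equation}

Now write $\phi=\int_0^\infty\one_{\{\phi>\lambda\}}\,d\lambda$, and put $n(\lambda):=|\{\phi>\lambda\}|$. The logarithm in \eqref{Qsharp} equals $\int_0^1\one_{|E|\le s}\one_{|F|\le s}\,ds/s$. So \eqref{Qsharp} and \eqref{bil} yield
\[
\E\Big[\Big(\int_0^T\phi(G_t)\,|dR_t|\Big)^2\Big]\le C\|N\|_{L^2}^2\bigg(\|\phi\|_{L^1}^2+\int_0^1\Big(\int_0^\infty n(\lambda)\one_{n(\lambda)\le s}\,d\lambda\Big)^2\frac{ds}s\bigg).
\]
The inner integral is at most $\int_0^\infty\min(n(\lambda),s)\,d\lambda=\int_0^s\phi^*$. So the right side is finite, by \eqref{L12}. \qed

\end{document}
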